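# Order parameter of a three-dimensional Ising-like system without truncation of the fluctuation distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order parameter of a three-dimensional Ising ferromagnet with an exponentially decreasing, reflection-positive interaction of large radius $b$ is obtained as an explicit function of the temperature and of $b$. The potential is not averaged, the distribution of fluctuations is not truncated, and no renormalization-group parameter enters. We prove an equation of state that includes the fluctuation correction and has an error $O(b^{-6}\ln b)$ up to the critical temperature. It shows that the average spin moment exceeds the Weiss value at the same $T/T_c$ by $(\sqrt6/8\pi)\,b^{-3}$ to leading order when $b^{-6}\ln^2b\ll|\tau|\ll1$. The critical isotherm is also found.

**Key words:** three-dimensional Ising-like system, order parameter, equation of state, Ginzburg criterion, correlation inequalities

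**PACS:** 05.50.+q, 64.60.F-, 75.10.Hk

## 1. Introduction

A microscopic theory of a phase transition should give the order parameter as a function of both the temperature and the parameters of the Hamiltonian. In three dimensions this problem has been approached in several ways.

Within the collective variables method [1], Pylyuk [2] obtained expressions of the form $\langle\sigma\rangle^{(0)}|\tau|^{\nu/2}(1+\langle\sigma\rangle^{(1)}|\tau|^\Delta+\dots)$, where $\tau=(T-T_c)/T_c$, and found that the order parameter decreases as the interaction radius $b$ grows. In that calculation the potential is averaged over layers of wave vectors, and the exponent of the distribution is cut off at $\rho^4$ or $\rho^6$. The result depends on an auxiliary parameter $s$, and its error is not estimated. For one and the same system, the tabulated amplitudes range from 0.31 to 0.49.

A second approach is the expansion in the inverse interaction volume [3, 4]. Together with simulations [5], it indicates that classical behaviour persists down to the Ginzburg scale $|\tau|\sim b^{-6}$. It also predicts the first correction [4, eq. (2.27)]. The expansion is formal, and its use near $T_c$ requires an interchange of limits, as is pointed out in [4].

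Rigorous results are much coarser. The mean-field limit at fixed temperature goes back to Lebowitz and Penrose [6]. Biskup, Chayes and Crawford [7] showed that, for reflection-positive potentials, the mean-field free energy at the true magnetization is within $O(b^{-3})$ of its minimum. This does not detect the correction and says little when $|\tau|\lesssim b^{-3/2}$. Duminil-Copin and Tassion [8] proved a general lower bound on the order parameter. Recent work treats the dynamics on a finite torus [9], the high-temperature phase [10], and scaling relations at $T_c$ [11]. We know of no earlier proof of the fluctuation correction in the ordered phase near $T_c$.

We consider spins $\sigma_x=\pm1$ on a simple cubic lattice with unit period and the potential $\Phi(x)=A\exp(-|x|_1/b)$, where $|x|_1=\sum_i|x_i|$. It differs from the potential of [2] in that distance is measured along lattice bonds, which makes it reflection positive [7, 12]. Put $\tilde\Phi(0)=\sum_{x\ne0}\Phi(x)$, $J(x)=\Phi(x)/\tilde\Phi(0)$ for $x\neq0$, and $J(0)=0$. The Gibbs weight is

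$$\exp\Big[\frac\beta2\sum_{x,y}J(x-y)\sigma_x\sigma_y+h\sum_x\sigma_x\Big],\qquad \beta=\frac{\tilde\Phi(0)}{k_BT}. \tag{1.1}$$

The magnetization is denoted by $M$, and its limit as $h\downarrow0$, the order parameter, by $m$. We write

$$\varepsilon=b^{-3},\qquad L=\ln b,\qquad \omega(k)=1-\hat J(k),\qquad I(\alpha)=\int\frac{\hat J^2}{\alpha+\omega},\qquad I=I(0),$$

where $\int$ is the normalized integral over the Brillouin zone. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $b$, $T$ and $h$.

Explicitly, $\hat J=(\Pi-\Pi_0)/(1-\Pi_0)$, where $\Pi(k)=\prod_i[1+\sin^2(k_i/2)/\sinh^2(1/2b)]^{-1}$ and $\Pi_0=\int\Pi=\tanh^3(1/2b)$. Hence

$$\int|\hat J|\lesssim\varepsilon,\qquad \omega\gtrsim\min(1,b^2k^2),\qquad \omega=b^2k^2\big[1+O(b^{-2}+b^2k^2)\big]\quad(b|k|\le1). \tag{1.2}$$

The results hold for any normalized, symmetric, reflection-positive ferromagnetic potential with these three properties.

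Fix $M_0<1$ and $\tau_0<1$, and let $b$ be sufficiently large. We prove two statements, with constants depending only on $M_0$ and $\tau_0$.

**Equation of state.** *For $T\le T_c$, $h\ge0$ and $\varepsilon\le M\le M_0$,*

$$\frac hM=\frac{\operatorname{artanh}M}{M}-\beta+\beta I(a/\beta)+O(\varepsilon^2L),\qquad a=\frac1{1-M^2}-\frac{\operatorname{artanh}M}M+\frac hM. \tag{1.3}$$

**Order parameter.** *Let $m_W>0$ solve $m_W=\tanh(m_WT_c/T)$, where $T_c$ is the true critical temperature. For all $T<T_c$ with $|\tau|\le\tau_0$,*

$$m^2=m_W^2+\frac{3\sqrt2}{4\pi}\,\varepsilon|\tau|^{1/2}+O\big(\varepsilon|\tau|+\varepsilon^2L\big). \tag{1.4}$$

The proof combines an exact equation of motion [13] with correlation inequalities, as Brydges, Fröhlich and Sokal [14] did in the symmetric phase of the $\varphi^4_3$ theory. Gaussian domination controls the local field, as in [7]. The new steps are a bound on the three-spin cumulant in the ordered phase and a calculation of the local-field variance from the response to weak fields on all length scales.

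## 2. Correlations of the system in the ordered phase

In sections 2 and 3 we assume $\beta\ge\beta_c$, $h>0$ and $\varepsilon\le M\le M_0$, and we put $\delta=\varepsilon/M\le1$. Products of kernels are convolutions, $(p,q)=\sum_xp(x)q(x)$, $\sigma(p)=\sum_xp(x)\sigma_x$, and $J_x=J(\cdot-x)$. The truncated pair correlation is $G$. Minus the third cumulant of $\sigma(p),\sigma(q),\sigma(r)$ is denoted by $U(p,q,r)$.

Splitting the integrals at $b|k|=1$ and using (1.2), we get

$$\int\frac{|\hat J|}\omega\lesssim\varepsilon,\qquad \int\frac{|\hat J|}{\omega(\omega+s)}\lesssim\frac{\varepsilon}{\sqrt s}\quad(s>0). \tag{2.1}$$

### 2.1. Known inequalities

We use the Griffiths, FKG and GHS inequalities [15]. In particular, $G\ge0$, $U\ge0$ for nonnegative arguments, and $G$ is summable when $h>0$. The following results are also needed.

*Gaussian domination* [12]. If $h>0$, or if $h=0$ and $\beta<\beta_c$, then for summable $p$

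$$\big\langle e^{\sigma(p)-\langle\sigma(p)\rangle}\big\rangle\le e^{N(p)/2\beta},\qquad N(p)=\int\frac{|\hat p|^2}{\omega},\qquad 0\le\hat G\le\frac1{\beta\omega}. \tag{2.2}$$

This is the infinite-volume limit of the torus bound for functions with zero sum. The zero mode drops out because the magnetization per site converges to a constant.

*The critical point.* We have $1\le\beta_c\le1+I$. The first bound is the mean-field one, and the second follows from (2.2) and $\int\hat G=1$. The susceptibility $\chi=\sum_xG(x)$ at $h=0$ is finite below $\beta_c$ and diverges as $\beta\uparrow\beta_c$. Above $\beta_c$ [8],

$$m^2\ge1-(\beta_c/\beta)^2. \tag{2.3}$$

Since $M\ge m$, it follows that $\beta-\beta_c\lesssim M^2$. The function $m(\beta)$ is continuous and $m(\beta_c)=0$ [16, 17].

*Newman's Gaussian inequality* [18]. Treating nonnegative fields as bonds to a ghost spin, one has $\langle X^5\rangle\le15\langle X\rangle\langle X^2\rangle^2$ for $X=\sigma(p)$ with $p\ge0$.

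*The Aizenman–Graham inequality* [19]. For $h=0$ and $\beta<\beta_c$,

$$\begin{aligned}\langle\sigma_w\sigma_x;\sigma_y\sigma_z\rangle\ge{}&G_{wy}G_{xz}+G_{wz}G_{xy}-G_{wx}(G_{wy}G_{wz}+G_{xy}G_{xz})\\&-\sum_{u,v}\tanh[\beta J(u-v)]\,\langle\sigma_w\sigma_x;\sigma_u\sigma_v\rangle\,G_{yv}G_{zv}.\end{aligned}\tag{2.4}$$

### 2.2. The reference system and local fields

Let $G_1$ be the zero-field pair correlation at $\beta_1=\beta_c-M^2/2$, and let $\chi_1$ be its sum. Multiplying (2.4) by $J(y-z)/2$ and summing over $x,y,z$ gives

$$(1+\beta B)\frac{d\chi}{d\beta}\ge\chi^2-B\chi,\qquad B=\int\hat J\hat G^2\lesssim\varepsilon\sqrt\chi .$$

The bound on $B$ follows from $\hat G\le\min(\chi,1/\beta\omega)$ and (2.1). Thus $-d\chi^{-1}/d\beta\gtrsim(1+\varepsilon\sqrt\chi)^{-1}$. Integration from $\beta_1$ to $\beta_c$ gives $M^2\lesssim\chi_1^{-1}+\varepsilon\chi_1^{-1/2}$. Since $\varepsilon\le M$, we conclude that

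$$\chi_1\lesssim M^{-2},\qquad 0\le\hat G_1\lesssim(\omega+M^2)^{-1}. \tag{2.5}$$

Introduce $D(p)=\int|\hat p|/\omega$, so that $N(p)\le\|p\|_1D(p)$. The nonnegative kernel $f=(\beta-\beta_1)G_1J$ satisfies, by (2.1) and (2.5),

$$\|f\|_1\lesssim1,\qquad D(f)\lesssim\varepsilon M,\qquad N(f)\lesssim\varepsilon M. \tag{2.6}$$

We perturb the field $h$ by functions $\psi=Jp$, where $p\ge0$ is summable. The perturbed state is $\langle\cdot\rangle_\psi=\langle\,\cdot\,e^{\sigma(\psi)}\rangle/\langle e^{\sigma(\psi)}\rangle$. We say that $\psi$ has *size $K$* if

$$\|\psi\|_1\le Kt_0,\qquad D(\psi)\le K\varepsilon\delta^{-1/4},\qquad\text{where }t_0=\delta^{-1/4}/M. \tag{2.7}$$

Only finitely many fixed values of $K$ will occur, and constants may depend on them.

Note that $\varepsilon\delta^{-1/4}\le M$. Also $\tanh h\le M$ and $\psi(x)\le2D(\psi)$. These facts and the GHS inequality give

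$$h+\psi(x)\lesssim M,\qquad 0\le d(x):=\langle\sigma_x\rangle_\psi-M\le(G\psi)(x)\le D(\psi)\lesssim M. \tag{2.8}$$

Further, $N(\psi)\le K^2$. By (2.2) and Jensen's inequality, the density of the perturbed state has a bounded $L^2$ norm. The Cauchy–Schwarz inequality and (2.2) then give, for each fixed $n$,

$$\big\langle|\sigma(p)-\langle\sigma(p)\rangle_\psi|^n\big\rangle_\psi\lesssim N(p)^{n/2}. \tag{2.9}$$

### 2.3. Inequalities in a finite box

We use the random-current representation and conditioning on clusters [20]. Take a finite box $\Omega$ with free boundary conditions, couplings $0\le\theta(x,y)\le\beta J(x-y)$, and nonnegative fields represented by bonds to a ghost site $\mathfrak g$.

Let $W[A,B;\mathcal A]$ be the weight of pairs of currents with sources $A$ and $B$ whose sum belongs to the event $\mathcal A$, divided by $Z^2$. The switching lemma states that $W[A\triangle B,B;\mathcal A]=W[A,\varnothing;\mathcal A\cap\mathcal F_B]$. Here $\mathcal F_B$ requires every cluster to contain an even number of points of $B$. If the second current is confined to a subset of the bonds, the lemma holds with the clusters in $\mathcal F_B$ formed by those bonds [16].

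Let $S$ be the set of sites not connected to $\mathfrak g$. Let $g=g_S$ be the zero-field pair correlation of the spins in $S$, extended by zero outside $S$. The symbol $\mathbb E$ denotes the average over $S$ for two sourceless currents. Once $S$ is fixed, the currents inside it are constrained only by their sources. Switching therefore gives

$$\langle\sigma_x;\sigma_y\rangle=W[xy,\varnothing;x\not\leftrightarrow\mathfrak g]=\mathbb E\,g(x,y), \tag{2.10}$$

$$\langle\sigma_z;\sigma_u\sigma_v\rangle=W[z\mathfrak g\triangle uv,\varnothing;z\not\leftrightarrow\mathfrak g]=\sum_S\big[g_S(z,u)A_v(S)+g_S(z,v)A_u(S)\big], \tag{2.11}$$

where $A_v(S)=W[v\mathfrak g,\varnothing;S]\ge0$ and $\sum_SA_v(S)=\langle\sigma_v\rangle$.

**Comparison with the reference system.** For every $S$, entrywise,

$$g\le G_1+fg,\qquad\text{and hence}\qquad g\le G_1+fG_1+fgf. \tag{2.12}$$

The first inequality is of Simon–Lieb type and is due to Panis; see (I.1) in [10] and the references there. We include its proof.

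Split each bond of $S$ into parallel bonds with couplings $\theta'=\theta\beta_1/\beta$ and $\theta''=\theta-\theta'$. Let $g'$ be the correlation produced by $\theta'$ alone, and confine the second current to the $\theta'$ bonds. By switching, $g(x,y)-g'(x,y)$ is the normalized weight of pairs with sources $xy,\varnothing$ in which the $\theta'$ cluster of $x$ does not contain $y$.

By parity, the first current is odd on some $\theta''$ bond $uv$ leaving this cluster, with $u$ inside it. Lower the current on this bond by one. The old weight is at most $\theta''(u,v)$ times the new one. Switching the pair $xu$ now gives $g\le g'+g'\theta''g$, and $g'\le G_1$ by the Griffiths inequality. The second inequality in (2.12) follows by inserting the transpose of the first.

**Second moment.** Let $\sigma'$ be an independent copy of the spins. For $p\ge0$,

$$6\,\mathbb E(p,gp)^2\le\big\langle[\sigma(p)-\sigma'(p)]^4\big\rangle. \tag{2.13}$$

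To see this, expand

$$\Big\langle\prod_{i=1}^4(\sigma_{x_i}-\sigma'_{x_i})\Big\rangle=\sum_{B\subset\{1,2,3,4\}}(-1)^{|B|}\langle\sigma_B\rangle\langle\sigma_{B^c}\rangle$$

and switch all sources to the first current. A set $B$ contributes when each cluster not containing $\mathfrak g$ contains an even number of its points. If some $x_i$ is connected to $\mathfrak g$, adding or removing $i$ cancels the terms in pairs. Otherwise all contributing sets are even, so all terms are nonnegative. Keeping the six sets with $|B|=2$ and switching back proves (2.13).

**The three-spin cumulant.** Now take the couplings $\beta J$ and the fields $h+\psi$. By (2.8) and the Griffiths inequality, all magnetizations in the box are $O(M)$, and they remain so if couplings or fields are lowered. Put $H=G_1+G_1J$. We claim that

$$U(x,y,z)\le CM\sum_wH(z-w)\,\mathbb E[g(x,w)g(w,y)]+\sum_vf(z-v)\,U(x,y,v). \tag{2.14}$$

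Decompose (2.10) according to the cluster $\mathcal C$ of $x$. The weight $\pi(\mathcal C)$ of a cluster is a field-independent factor times $(Z_{\Omega\setminus\mathcal C}/Z_\Omega)^2$. Differentiation with respect to the field at $z$ gives

$$U(x,y,z)=2\sum_{\mathcal C}\pi(\mathcal C)\Delta_{\mathcal C}(z),\qquad \Delta_{\mathcal C}(z)=\langle\sigma_z\rangle_\Omega-\langle\sigma_z\rangle_{\Omega\setminus\mathcal C},$$

where the last term is zero for $z\in\mathcal C$.

Multiply all couplings and fields touching $\mathcal C$ by $\lambda\in[0,1]$. Then $\Delta_{\mathcal C}(z)$ is the integral of $d\langle\sigma_z\rangle/d\lambda$. This derivative is a nonnegative combination of the quantities (2.10) and (2.11). Applying the first inequality of (2.12) to each of them and integrating over $\lambda$, we obtain

$$\Delta_{\mathcal C}(z)\le CM\sum_{w\in\mathcal C}H(z-w)+(f\Delta_{\mathcal C})(z).$$

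Finally, switching the pair $wy$ gives $\sum_{\mathcal C\ni w}\pi(\mathcal C)=\mathbb E[g(x,w)g(w,y)]$. This proves (2.14).

### 2.4. Elimination of the short-wave modes

We need one elementary estimate:

$$q\ge0,\quad|\hat q|\lesssim\frac{|\hat J|}{\omega+M^2}\quad\Longrightarrow\quad\|q\|_3^3\lesssim\varepsilon^2L. \tag{2.15}$$

Let $n=\lceil\log_2(1/M)\rceil\lesssim L$. Write $q=q_0+\dots+q_n$ by restricting $\hat q$ to the region $b|k|>1$, the shells $2^{-i}<b|k|\le2^{1-i}$ with $1\le i<n$, and the remaining ball. By (1.2), $\|q_i\|_\infty\lesssim\varepsilon2^{-i}$ and $\|q_i\|_2^2\lesssim\varepsilon2^i$. Hence

$$\|q\|_3^3\le6\sum_{i\le j\le l}\|q_i\|_2\|q_j\|_2\|q_l\|_\infty\lesssim\varepsilon^2\sum_{i\le j\le l}2^{(i+j)/2-l}\lesssim\varepsilon^2L.$$

Apply (2.14) successively to the three arguments of $U(J_x,J_y,J_z)$. The result is $U(fJ_x,fJ_y,fJ_z)$ plus three terms of the form

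$$CM\sum_w(HJ_u)(w)\,\mathbb E\big[(gj)(w)\,(gj')(w)\big], \tag{2.16}$$

where $u\in\{x,y,z\}$, and each of $j,j'$ is a translate of $J$ or of $fJ$.

By (2.12), $(gj)(w)\le q(w)+(f_w,g\,fj)$, where $f_w=f(\cdot-w)$ and $q=(G_1+fG_1)j$. Both $q$ and $HJ_u$ satisfy the hypothesis of (2.15). The matrix $g$ is positive semidefinite, so

$$(f_w,g\,fj)^2\le(f_w,gf_w)\,(fj,g\,fj).$$

Now let $\Omega$ increase to the whole lattice. Since $h>0$, the states converge to $\langle\cdot\rangle_\psi$. By (2.13), (2.9) and (2.6), the mean square of $(f_w,g\,fj)$ is at most $C(\varepsilon M)^2$ in the limit. The limit may be taken under the sum over $w$, because $HJ_u$ is summable and the moments in (2.13) are uniformly bounded. By Hölder's inequality, (2.15) and (2.5), each term (2.16) is at most

$$CM\big[\varepsilon^2L+\chi_1(\varepsilon M)^2\big]\lesssim\varepsilon^2LM.$$

Using $U\ge0$, we arrive at

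$$U_\psi(J_x,J_y,J_z)\lesssim\varepsilon^2LM+U_\psi(P,P,P),\qquad P=f(J_x+J_y+J_z). \tag{2.17}$$

By (2.6), $\|P\|_1\lesssim1$, $D(P)\lesssim\varepsilon M$ and $N(P)\lesssim\varepsilon M$. Define

$$E_K=\varepsilon^2M+\sup U_\psi(J_x,J_y,J_z),$$

where the supremum is over all sites and all $\psi$ of size $K$. Bounding the last term of (2.17) by (2.9), we get the preliminary estimate

$$E_K\lesssim\varepsilon^2LM+(\varepsilon M)^{3/2}=\varepsilon^2M\,(L+\delta^{-1/2}). \tag{2.18}$$

In particular, $E_K\lesssim\varepsilon M$.

## 3. Equation of state of the system with allowance for fluctuations

### 3.1. The local equation

Let $\psi$ have size $K$. Put $X=\beta\sigma(J_x)$, $Y=X-\langle X\rangle_\psi$ and $\xi=\langle X\rangle_\psi+h+\psi(x)$. Let $V(x)$ be the variance of $\sigma(J_x)$ in the perturbed state. By (2.8) and (2.9), $0\le\xi\lesssim M$ and $\langle|Y|^n\rangle_\psi\lesssim\varepsilon^{n/2}$. Callen's identity [13] and Taylor's formula give

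$$\langle\sigma_x\rangle_\psi=\langle\tanh(\xi+Y)\rangle_\psi=\tanh\xi+\frac{\beta^2V(x)}2\tanh''\xi+\frac{\langle Y^3\rangle_\psi}6\tanh'''\xi+\langle r(\xi,Y)\rangle_\psi. \tag{3.1}$$

The cubic term is $O(E_K)$. We show that the remainder is $O(\varepsilon^2M)$.

We have $r(\xi,Y)=\zeta(Y)+O(\xi Y^4)$, where $\zeta(y)=\tanh y-y+y^3/3$ satisfies $0\le\zeta'(y)\le y^4$. If $M^2\ge\varepsilon$, then $|\langle\zeta(Y)\rangle_\psi|\lesssim\varepsilon^{5/2}\le\varepsilon^2M$.

If $M^2<\varepsilon$, replacing $\zeta(Y)$ by $\zeta(X)$ changes the average by $O(\varepsilon^2M)$. The functions $\zeta(y)$ and $y^5/5-\zeta(y)$ are odd and nondecreasing. In a finite box their averages at $y=X$ vanish in zero field, so by the FKG inequality they are nonnegative in nonnegative fields. Newman's inequality then yields

$$0\le\langle\zeta(X)\rangle_\psi\le\tfrac15\langle X^5\rangle_\psi\le3\langle X\rangle_\psi\langle X^2\rangle_\psi^2\lesssim\varepsilon^2M.$$

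Apply $\operatorname{artanh}$ to (3.1), using $\tanh''=-2\tanh\cdot\tanh'$ and $\tanh\xi=\langle\sigma_x\rangle_\psi+O(\varepsilon M)$. This gives

$$\operatorname{artanh}\langle\sigma_x\rangle_\psi=\xi-\beta^2V(x)\langle\sigma_x\rangle_\psi+O(E_K). \tag{3.2}$$

For $\psi=0$, with $V=(J,GJ)$, this reads

$$\frac hM=\frac{\operatorname{artanh}M}M-\beta+\beta^2V+O(E_K/M). \tag{3.3}$$

We subtract the unperturbed equation from (3.2). Since $\psi$ is a nonnegative combination of the functions $J_z$,

$$|V(x)-V|=\int_0^1U_{\lambda\psi}(J_x,J_x,\psi)\,d\lambda\le\|\psi\|_1E_K.$$

Also,

$$\operatorname{artanh}(M+d)-\operatorname{artanh}M=\frac d{1-M^2}+O(Md^2).$$

By (3.3), the coefficient $(1-M^2)^{-1}+\beta^2V$ equals $a+\beta+O(E_K/M)$, with $a$ defined in (1.3). Introduce the operator $\Gamma=a+\beta(1-J)$. In view of (2.8),

$$\Gamma d=\psi+e,\qquad \|e\|_\infty\lesssim(1+M\|\psi\|_1)E_K+M\,D(\psi)^2. \tag{3.4}$$

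The series expansion of $a$ in $M$ shows that $a\ge2M^2/3$. The kernel $\Gamma^{-1}=\sum_{n\ge0}\beta^nJ^n/(a+\beta)^{n+1}$ is nonnegative, and its sum is $1/a\lesssim M^{-2}$.

### 3.2. Improvement of the cumulant estimate

Equation (3.4) says that the response is almost linear. This allows us to remove the term $\delta^{-1/2}$ from (2.18).

Let $\psi$ have size $K$, and let $P$ be as in (2.17). For $0\le t\le3t_0$, the perturbation $\psi+tP$ has some fixed size $K'$. Consider $\varphi(t)=\langle\sigma(P)\rangle_{\psi+tP}$. By (3.4) and (2.7), it differs from an affine function of $t$ by at most

$$CM^{-2}\big(\delta^{-1/4}E_{K'}+\delta^{-1/2}\varepsilon^2M\big).$$

Its second derivative at zero is $-U_\psi(P,P,P)$. Its fourth derivative is a fifth cumulant of $\sigma(P)$, which is $O((\varepsilon M)^{5/2})$ by (2.9). We use the difference formula

$$\varphi''(0)=\frac{2\varphi(0)-5\varphi(t_0)+4\varphi(2t_0)-\varphi(3t_0)}{t_0^2}+O\big(t_0^2\max|\varphi^{(4)}|\big),$$

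whose numerator vanishes on affine functions. Since $(Mt_0)^{-2}=\delta^{1/2}$ and $t_0^2(\varepsilon M)^{5/2}=\varepsilon^2M$, we obtain

$$U_\psi(P,P,P)\lesssim\delta^{1/4}E_{K'}+\varepsilon^2M.$$

Together with (2.17), this gives $E_K\lesssim\varepsilon^2LM+\delta^{1/4}E_{K'}$. Applying the last inequality twice and then using (2.18), we find, for every fixed $K$,

$$E_K\lesssim E:=\varepsilon^2LM. \tag{3.5}$$

### 3.3. Variance of the local field

It remains to calculate $V$. For $s\ge a$, introduce the probability kernel

$$F_s=sJ\,[s+\beta(1-J)]^{-1},\qquad\text{for which}\qquad\Gamma F_s=sJ-(s-a)F_s. \tag{3.6}$$

The identity $(a+\beta\omega)^{-1}=\int_a^\infty(s+\beta\omega)^{-2}ds$ gives

$$V-\int\frac{\hat J^2}{a+\beta\omega}=\int_a^\infty\big(F_s,(\Gamma G-1)F_s\big)\,\frac{ds}{s^2}. \tag{3.7}$$

Take $\psi=tF_s$ with $t=s^{-1/2}$. Then $\|\psi\|_1=t\lesssim1/M$, and $D(\psi)\lesssim\varepsilon$ by (2.1). Thus $\psi$ has a fixed size, uniformly in $s$. By (3.5), the error in (3.4) is $O(E)$, so

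$$(\Gamma F_s,d)=t(F_s,F_s)+O(E).$$

On the other hand, Taylor's formula in $t$ and (3.5) give $(p,d)=t(p,GF_s)+O(t^2E)$ for both $p=J$ and $p=F_s$. By (3.6) and $st^2=1$,

$$(\Gamma F_s,d)=t(F_s,\Gamma GF_s)+O(E).$$

Comparing the last two formulas, we get $|(F_s,(\Gamma G-1)F_s)|\lesssim E\sqrt s$. The right-hand side of (3.7) is therefore $O(E/\sqrt a)=O(\varepsilon^2L)$, that is,

$$\beta^2V=\beta I(a/\beta)+O(\varepsilon^2L).$$

Substitution into (3.3) proves the equation of state (1.3) for $h>0$. The error is uniform in $h$, so the case $h=0$ follows by taking the limit.

## 4. Average spin moment of the system near the critical point

To extract the singular term, write $I-I(\alpha)=\alpha\int\hat J^2/[\omega(\omega+\alpha)]$ for bounded $\alpha$. The region $b|k|>1$ contributes $O(\varepsilon\alpha)$. By (1.2), the remaining region contributes

$$\frac{\varepsilon\alpha}{2\pi^2}\int_0^1\frac{1+O(b^{-2}+p^2)}{p^2+\alpha}\,dp.$$

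Since $b^{-2}\sqrt\alpha\le\alpha+\varepsilon$, we obtain

$$I(\alpha)=I-\frac{\varepsilon\sqrt\alpha}{4\pi}+O(\varepsilon\alpha+\varepsilon^2). \tag{4.1}$$

Put $w(y)=\operatorname{artanh}\sqrt y/\sqrt y=1+y/3+y^2/5+\dots$. We consider the two limiting cases $h=0$ and $T=T_c$.

### 4.1. Zero field

For $|\tau|\le\tau_0$, Callen's identity gives $m\le\tanh\beta\le\tanh[2/(1-\tau_0)]$, so $m$ is bounded away from 1.

Suppose first that $m\ge\varepsilon$. We have $a=2m^2/3+O(m^4)$ and $\beta=1+O(\varepsilon+m^2)$. Equations (1.3) and (4.1) give

$$\beta=w(m^2)+I-\kappa\varepsilon m+O(\varepsilon m^2+\varepsilon^2L),\qquad\kappa=\frac{\sqrt{2/3}}{4\pi}. \tag{4.2}$$

By continuity, there is a temperature at which $m=\varepsilon$. At that temperature $0\le\beta-\beta_c\lesssim\varepsilon^2$ by (2.3). Hence

$$\beta_c=1+I+O(\varepsilon^2L). \tag{4.3}$$

By definition, $w(m_W^2)=T_c/T=\beta/\beta_c$. Inequality (2.3) gives $m_W^2\lesssim|\tau|\lesssim m^2$, so $\beta-\beta_c=w(m_W^2)-1+O(\varepsilon m^2)$. Subtract (4.3) from (4.2) and use $w'(y)=1/3+O(y)$ and $w'\ge1/3$. The result is

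$$m^2-m_W^2=3\kappa\varepsilon m+O(\varepsilon m^2+\varepsilon^2L). \tag{4.4}$$

For large $b$, this implies $m^2\lesssim|\tau|+\varepsilon^2L$. Division of (4.4) by $m+m_W$ gives $\varepsilon|m-m_W|\lesssim\varepsilon^2L$. Also $m_W=\sqrt{3|\tau|}+O(|\tau|^{3/2})$. We may therefore replace $m$ by $\sqrt{3|\tau|}$ on the right of (4.4), which yields (1.4).

If $m<\varepsilon$, then $|\tau|\lesssim\varepsilon^2$ by (2.3). In this case $m^2$, $m_W^2$ and $\varepsilon|\tau|^{1/2}$ are all $O(\varepsilon^2)$, so (1.4) again holds. This completes its proof.

For $|\tau|\ge\varepsilon^2L$, division of (1.4) by $m+m_W$ gives

$$m=m_W+\frac{\sqrt6}{8\pi}\,\varepsilon+O\big(\varepsilon|\tau|^{1/2}+\varepsilon^2L\,|\tau|^{-1/2}\big). \tag{4.5}$$

Restoring the lattice constant $c$ and expanding $m_W$, we can write the average spin moment in the multiplicative form used in [2]:

$$m=\sqrt{3|\tau|}\left[1+\frac{(c/b)^3}{4\sqrt2\,\pi\,|\tau|^{1/2}}-\frac25|\tau|+O\Big(\tau^2+\varepsilon+\frac{\varepsilon^2L}{|\tau|}\Big)\right]. \tag{4.6}$$

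### 4.2. The critical isotherm

Let $T=T_c$ and $\varepsilon\le M\le M_0$. Equations (1.3) and (4.3), together with $I(\alpha)\le I$, show that $a\lesssim M^2+\varepsilon^2L$. Then (4.1) gives

$$\frac hM=w(M^2)-1-\frac{\varepsilon\sqrt a}{4\pi}+O(\varepsilon M^2+\varepsilon^2L).$$

Inserting this in the definition of $a$, we find $a=M^2+O(M^4+\varepsilon M+\varepsilon^2L)$. Consequently,

$$h=\operatorname{artanh}M-M-\frac{\varepsilon}{4\pi}M^2+O(\varepsilon M^3+\varepsilon^2LM). \tag{4.7}$$

For $\varepsilon L\ll M\ll1$, fluctuations thus raise the classical isotherm by $\varepsilon/4\pi$ to leading order.

## 5. Discussion and conclusions

Formulas (1.3), (1.4) and (4.7) express the magnetization of the lattice system through its microscopic parameters with a proved error bound. Unlike the expressions of [2], they involve neither the parameter $s$ nor a choice between the $\rho^4$ and $\rho^6$ models.

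They also turn the decrease of the order parameter with $b$, seen in the plots of [2], into a quantitative statement. By (4.5), there are constants $C$ and $\tau_1$ such that, for large $b$ and $C\varepsilon^2L^2\le|\tau|\le\tau_1$, the difference $m-m_W$ is within ten per cent of $(\sqrt6/8\pi)(c/b)^3$. In this range the order parameter lies strictly above the classical one, and doubling $b$ at fixed $\tau$ strictly lowers it.

The coefficient of the singular term in (4.6) agrees with the formal prediction [4, eq. (2.27)], with $|\tilde t|=|\tau|/4\varepsilon^2$ in the notation of that paper. What is new is the proof that the lattice model obeys it, uniformly as $b\to\infty$ and $T\to T_c$ together. The square-root law is established for $b^{-6}\ln b\ll|\tau|\ll1$, which reaches the Ginzburg scale up to a logarithm. The bound of [7] reaches $|\tau|\gg b^{-3/2}$. Perturbation theory predicts a further term of order $\varepsilon^2\ln(|\tau|/\varepsilon^2)$ in $m^2$, so the error $\varepsilon^2L$ in (1.4) is expected to be optimal apart from the argument of the logarithm.

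The result has three limitations.

- The radius $b$ must be large, and we have not evaluated the constants in the error terms.
- Reflection positivity is essential to the proof, so the potential with Euclidean distance is not covered.
- In the interval $|\tau|\lesssim b^{-6}\ln b$ we obtain only the bounds $2|\tau|-\tau^2\le m^2\lesssim b^{-6}\ln b$, of which the first is that of [8]. The nonclassical exponent and the confluent corrections calculated in [2] belong to this interval, and they are neither proved nor refuted here.
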